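\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\zq}{{\mathbb Q}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Relative Completions by Counting Dimensions]{The Relative Completions of $SL_n({\mathbb Z}[t])$ and $SL_n({\mathbb Z}[t,t^{-1}])$ by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Knudson's theorem that, for $n\ge 3$, the groups $SL_n(\zz[t])$ and $SL_n(\zz[t,t^{-1}])$ have relative completion $SL_n(\zq[[T]])$. It consists of taking logarithms of elementary matrices and counting dimensions, and uses neither cohomology nor $K_2$.
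\end{abstract}

\maketitle

The completion of a group $\Gamma$ relative to a Zariski dense representation $\rho:\Gamma\ra S$ in a semisimple $\zq$-group is the universal lift of $\rho$ to an extension of $S$ by a prounipotent group. This generalization of the Malcev completion is due to Deligne, and its theory was worked out by Hain \cite{hain}.

Let $R$ be $\zz[t]$ or $\zz[t,t^{-1}]$, and put $T=t$ in the first case and $T=t-1$ in the second. Then $\zz[T]\subseteq R\subseteq \zz[[T]]$, and setting $T=0$ defines $\rho:SL_n(R)\ra SL_n(\zq)$. Our purpose is to reprove the main result of Knudson's paper \cite{knudson}.

\medskip

\noindent {\bf Theorem.} {\em If $n\ge 3$, the inclusion $SL_n(R)\ra SL_n(\zq[[T]])$ is the completion of $SL_n(R)$ relative to $\rho$.}

\medskip

The idea is as follows. Under any lift of $\rho$, the elementary matrices become unipotent elements, and their logarithms satisfy the Steinberg relations. The Jacobi identity then shows that the Zariski closure of the image has dimension at most that of $SL_n(\zq[T]/T^N)$, where $N$ depends only on the nilpotency class of the unipotent radical. Applied to the graph of the lift, this bound produces the map required by the universal property.

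\medskip

\noindent {\em Remark.} Apart from textbook facts on algebraic groups, the proof quotes one result: Suslin's theorem that elementary matrices generate $SL_n(R)$. That theorem supplies generators only. It also holds for polynomials in two variables, where the analogue of the theorem above is false (Section \ref{hyp}).

\medskip

The argument in \cite{knudson} first determines the Malcev completion of $\ker\rho$, using results of Quillen and Bousfield. It then applies two comparison theorems of Hain, whose hypotheses call for vanishing theorems of Raghunathan and Borel on the first and second cohomology of $SL_n(\zz)$ with twisted coefficients. Knudson's later work over fields \cite{knudson2,knudson3} also passes through the completion of the kernel. None of these steps is needed here.

The closest later result is due to I.~Rapinchuk \cite[Cor.~1.3]{rap2}. He shows that, over an algebraically closed field of characteristic zero, every representation of the elementary subgroup of $SL_n(R)$ agrees on a subgroup of finite index with an algebraic representation of $SL_n(B)$, for some finite dimensional algebra $B$. This covers many more representations than we consider. Its proof uses algebraic rings \cite{ks,rap1}, the results of Stein and van der Kallen on $K_2$ of semilocal rings, and a splitting theorem for central extensions. In our situation, the dimension count replaces all three.

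The ingredients of our proof have known sources. Deriving rigidity from the relations among elementary matrices is Steinberg's approach to $SL_n(\zz)$ \cite{steinberg}, and passing to logarithms or to the Zariski closure of a graph are familiar devices in proofs of superrigidity. Lemma \ref{count} is in essence a special case of the description of Steinberg Lie algebras by Bloch \cite{bloch} and Kassel--Loday \cite{kl}; it reflects the fact that every $1$-form on $\zq[T]/T^N$ is exact. We prove it directly.

\section{Relative Completions}\label{relcomp}

Algebraic groups are linear and defined over $\zq$. Until Section \ref{hyp} we assume $n\ge 3$ and write $\Gamma=SL_n(R)$.

By a {\em lift} of $\rho$ we mean an algebraic group $E$, a morphism $\pi:E\ra SL_n$ with unipotent kernel $U$, and a homomorphism $\varphi:\Gamma\ra E(\zq)$ such that $\pi\varphi=\rho$. We do not require the image of $\varphi$ to be dense. Let $\fu=\fu^1\supseteq\fu^2\supseteq\cdots$ be the lower central series of the Lie algebra of $U$. We say that the lift has {\em level} $N$ if $\fu^N=0$. Since $\fu$ is nilpotent, every lift has level $N$ for all large $N$.

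{\em Proalgebraic lifts} are defined in the same way, with $E$ proalgebraic and $U$ prounipotent. The relative completion is the proalgebraic lift which admits a unique morphism to every other one, compatible with the maps from $\Gamma$ and to $SL_n$ \cite[Prop.~2.3]{hain}.

Let $G_N$ be $SL_n(\zq[T]/T^N)$, regarded as an algebraic group over $\zq$. It is the semidirect product of $SL_n$ and the unipotent group $U_N$ of matrices congruent to $I$ modulo $T$. Hence it is connected. Its Lie algebra is ${\mathfrak{sl}}_n(\zq[T]/T^N)$, so
$$\dim G_N=N(n^2-1).$$
Reduction modulo $T^N$ gives a lift $\iota_N:\Gamma\ra G_N(\zq)$ of level $N$. The proalgebraic group $SL_n(\zq[[T]])$ is $\G=\varprojlim G_N$.

We use the Jordan decomposition and the exponential and logarithm of matrices freely. We also use the following two facts. Here $E_{ij}$ is a matrix unit, and $e_{ij}(r)=I+rE_{ij}$ for $i\ne j$.

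\begin{prop}[see \cite{borel}, \S 7]\label{closure}
Let $E$ be an algebraic group, and let $\Delta\subseteq E(\zq)$ be a subgroup generated by unipotent elements $u_\lambda$. Then the Lie algebra of the Zariski closure of $\Delta$ is generated by the elements $\log u_\lambda$. \hfill $\qed$
\end{prop}

This is the standard fact that, in characteristic zero, the group generated by connected closed subgroups has the Lie algebra generated by theirs. The subgroups in question are the one-parameter groups $\{\exp(z\log u_\lambda)\}$, which are the closures of the cyclic groups $\langle u_\lambda\rangle$.

\begin{prop}[\cite{suslin}, Cor.~6.6 and \S 7]\label{sus}
If $n\ge 3$ and $R$ is $\zz[t]$ or $\zz[t,t^{-1}]$, then $SL_n(R)$ is generated by the matrices $e_{ij}(r)$, $r\in R$. \hfill $\qed$
\end{prop}

\section{The Steinberg Relations in a Lie Algebra}\label{lie}

The only computation in the proof is the following.

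\begin{lemma}\label{count}
Let $\fg$ be a Lie algebra over $\zq$ generated by elements $x_{ij}^a$, where $1\le i\ne j\le n$ and $a\ge 0$. Suppose that
\begin{align}
[x_{ij}^a,x_{jk}^b]&=x_{ik}^{a+b} &&\text{if $i,j,k$ are distinct},\label{r1}\\
[x_{ij}^a,x_{kl}^b]&=0 &&\text{if $j\ne k$ and $i\ne l$},\label{r2}\\
x_{ij}^a&=0 &&\text{if $a\ge N$}.\label{r3}
\end{align}
Then $\dim\fg\le N(n^2-1)$.
\end{lemma}

\begin{proof}
The relations say nothing directly about the brackets $[x_{ij}^a,x_{ji}^b]$. We first show that these depend only on $i$, $j$ and $a+b$. Fix $d\ge 0$ and put
$$f_{ij}(a)=[x_{ij}^a,x_{ji}^{d-a}]=-f_{ji}(d-a),\qquad 0\le a\le d.$$
For distinct $i,j,k$ and $a+b\le d$, the Jacobi identity for $x_{ij}^a$, $x_{jk}^b$, $x_{ki}^{d-a-b}$ reads
\begin{equation}\label{jac}
f_{ik}(a+b)=f_{ij}(a)+f_{jk}(b).
\end{equation}
Subtracting the case $b=0$ from the case $b=1$ gives
$$f_{ik}(a+1)-f_{ik}(a)=f_{jk}(1)-f_{jk}(0),\qquad 0\le a<d,$$
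so each $f_{ik}$ is an arithmetic progression. Next, take $a=b=0$ in (\ref{jac}) and add the same equation with $j$ and $k$ interchanged. We get $f_{jk}(0)+f_{kj}(0)=0$, that is, $f_{jk}(0)=f_{jk}(d)$. An arithmetic progression in a $\zq$-vector space whose first and last terms agree is constant. Thus each $f_{ij}$ has a single value, which we call $h_{ij}^d$, and
\begin{equation}\label{h}
h_{ij}^d=[x_{ij}^d,x_{ji}^0],\qquad h_{ji}^d=-h_{ij}^d,\qquad h_{ik}^d=h_{ij}^d+h_{jk}^d.
\end{equation}

Let $V$ be the span of all the $x_{ij}^a$ and $h_{ij}^d$. By (\ref{h}), the $h_{ij}^d$ with a given $d$ lie in the span of $h_{12}^d,\dots,h_{1n}^d$, and by (\ref{r3}) they vanish if $d\ge N$. Therefore
$$\dim V\le N(n^2-n)+N(n-1)=N(n^2-1).$$

Since $V$ contains the generators, we have $V=\fg$ provided that $[x_{kl}^a,V]\subseteq V$ for every generator $x_{kl}^a$. The bracket $[x_{kl}^a,x_{ij}^b]$ equals $h_{kl}^{a+b}$ if $(i,j)=(l,k)$, and otherwise it is zero or a generator up to sign. So the bracket of any two generators lies in $V$. If $\{i,j\}\ne\{k,l\}$, then in
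$$[x_{kl}^a,h_{ij}^d]=[[x_{kl}^a,x_{ij}^d],x_{ji}^0]+[x_{ij}^d,[x_{kl}^a,x_{ji}^0]]$$
each inner bracket is zero or a generator up to sign, so the sum lies in $V$. If $\{i,j\}=\{k,l\}$, we reduce to the previous case by writing $h_{ij}^d=h_{im}^d+h_{mj}^d$ for a third index $m$.
\end{proof}

\section{The Zariski Closure of $SL_n(R)$}\label{zar}

\begin{prop}\label{bound}
If $\varphi:\Gamma\ra E(\zq)$ is a lift of level $N$, then the Zariski closure of $\varphi(\Gamma)$ has dimension at most $N(n^2-1)$.
\end{prop}

\begin{proof}
The image of $\varphi(e_{ij}(r))$ in $SL_n$ is unipotent. Hence the semisimple part of $\varphi(e_{ij}(r))$ lies in the unipotent group $U$, and so is trivial. We may therefore define
$$x_{ij}(r)=\log\varphi(e_{ij}(r)),\qquad r\in R.$$
By Propositions \ref{closure} and \ref{sus}, these elements generate the Lie algebra $\fg$ of the Zariski closure of $\varphi(\Gamma)$.

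Commuting unipotent elements have commuting logarithms, and the logarithm of their product is the sum of their logarithms. So $x_{ij}(r)$ is additive in $r$, and $[x_{ij}(r),x_{kl}(s)]=0$ if $j\ne k$ and $i\ne l$. For distinct $i,j,k$ and $m\in\zz$ we have
$$e_{ij}(r)^m\,e_{jk}(s)\,e_{ij}(r)^{-m}=e_{jk}(s)\,e_{ik}(rs)^m,$$
and the factors on the right commute. Applying $\varphi$ and taking logarithms gives
$$\exp\bigl(m\ad x_{ij}(r)\bigr)\,x_{jk}(s)=x_{jk}(s)+m\,x_{ik}(rs).$$
Both sides are polynomials in $m$, and comparing their linear terms yields
\begin{equation}\label{st}
[x_{ij}(r),x_{jk}(s)]=x_{ik}(rs).
\end{equation}

Since $\rho(e_{ij}(Tr))=I$, we have $x_{ij}(TR)\subseteq\fu$. By (\ref{st}) and induction, $x_{ij}(T^aR)\subseteq\fu^a$ for all $a\ge 1$, and so $x_{ij}(T^NR)=0$. Moreover $R=\zz[T]+T^NR$; in the Laurent case this holds because $t=1+T$ is a unit in $\zz[T]/T^N$. It follows that $\fg$ is generated by the elements $x_{ij}^a=x_{ij}(T^a)$. We have shown that they satisfy (\ref{r1})--(\ref{r3}), so Lemma \ref{count} applies.
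\end{proof}

\begin{lemma}\label{dense}
The group $\iota_N(\Gamma)$ is Zariski dense in $G_N$.
\end{lemma}

\begin{proof}
The Lie algebra of its closure contains $\log\iota_N(e_{ij}(T^a))=T^aE_{ij}$ for all $i\ne j$ and $a\ge 0$. These elements generate ${\mathfrak{sl}}_n(\zq[T]/T^N)$, and $G_N$ is connected.
\end{proof}

\section{The Relative Completion of $SL_n(R)$}\label{main}

\begin{theorem}\label{mainthm}
Let $n\ge 3$ and let $R$ be $\zz[t]$ or $\zz[t,t^{-1}]$. Then the inclusion of $SL_n(R)$ in $\G=SL_n(\zq[[T]])$ is its completion relative to $\rho$.
\end{theorem}

\begin{proof}
Let $\varphi:\Gamma\ra E(\zq)$ be a lift, and choose $N$ so that it has level $N$. The fiber product $E\times_{SL_n}G_N$ maps to $SL_n$ with kernel $U\times U_N$, so
$$(\varphi,\iota_N):\Gamma\longrightarrow (E\times_{SL_n}G_N)(\zq)$$
is again a lift of level $N$. Let $H$ be the Zariski closure of its image, and let $p:H\ra G_N$ and $q:H\ra E$ be the projections.

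The image of $p$ is closed, so $p$ is surjective by Lemma \ref{dense}. By Proposition \ref{bound}, $\dim H\le\dim G_N$. Hence $\ker p$ is a finite subgroup of $U\times\{1\}$. In characteristic zero a unipotent group has no nontrivial finite subgroup, so $p$ is an isomorphism. The morphism $qp^{-1}:G_N\ra E$ commutes with the maps to $SL_n$ and satisfies $qp^{-1}\iota_N=\varphi$. Composing it with $\G\ra G_N$ gives a morphism $\G\ra E$ extending $\varphi$. There is only one such morphism, since any two factor through a common $G_M$, in which $\Gamma$ is dense.

Finally, a proalgebraic lift $\E$ is the inverse limit of those algebraic quotients $E$ through which $\E\ra SL_n$ factors, and each of these is a lift. By uniqueness the morphisms $\G\ra E$ are compatible. They define the required morphism $\G\ra\E$, which is again unique.
\end{proof}

\section{The Case $n=2$ and the Case of Two Variables}\label{hyp}

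This section is not used in the proof. When $n=2$, there is no third index with which to form (\ref{jac}) or (\ref{st}), and the theorem itself fails \cite[\S 5]{knudson}.

For $A=\zz[s,t]$ and $n\ge 3$, the group $SL_n(A)$ is still generated by elementary matrices \cite[Cor.~6.6]{suslin}. Nevertheless, its completion relative to $s=t=0$ is not the natural map to $SL_n(\zq[[s,t]])$. To see this, we use a central extension of the kind described in \cite[Rmk.~3.2(b)]{rap2}. Write $g\equiv g_0+g_ss+g_tt$ modulo $(s,t)^2$. The formula
$$c(g,h)=\operatorname{trace}(g_0^{-1}g_sh_th_0^{-1})$$
defines a $2$-cocycle, and hence a central extension $E$ of $SL_n(\zq[s,t]/(s,t)^2)$ by the additive group. The same formula defines a cocycle on the stable group $SL(A)$. This group is perfect, and its second homology is $K_2(A)=K_2(\zz)=\zz/2$ (see \cite{weibel}). So $c$ is a rational coboundary there, and $SL_n(A)$ lifts to $E$.

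If $SL_n(\zq[[s,t]])$ had the universal property, its reduction map modulo $(s,t)^2$ would also lift to $E$. Then $c(g,h)=c(h,g)$ would hold for all commuting $g,h\in SL_n(\zq[[s,t]])$. But for
$$g=\operatorname{diag}(1+s,(1+s)^{-1},1,\dots,1),\qquad h=\operatorname{diag}(1+t,(1+t)^{-1},1,\dots,1)$$
we have $c(g,h)=2$ and $c(h,g)=0$. The step that requires a single variable is the arithmetic progression in Lemma \ref{count}.

\end{document}
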